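\documentclass[12pt]{amsart}

\usepackage{amssymb}

\title[Counting commuting tuples in central products]{A short count of
commuting tuples in central products of special unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem*{theorem2*}{Theorem 2}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sone}{\mathbb{S}^{1}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Adem, Cohen and G\'omez describing
the path-connected components of $\Hom(\Z^{n},G_{m,p})$, where $G_{m,p}$ is
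the $m$-fold central product of $SU(p)$ and $p$ is prime. Apart from the
component of the trivial tuple, each component is a conjugacy class, and all
of these classes meet one fixed finite set in the same number of points.
Their number is then found by a single division.
\end{abstract}

\maketitle

\section{Introduction}

For a compact Lie group $G$, the ordered commuting $n$-tuples in $G$ form a
closed subspace $\Hom(\Z^{n},G)$ of $G^{n}$. Its orbit space under
conjugation, written $\Rep(\Z^{n},G)$, parametrizes flat $G$-connections over
the $n$-torus. These spaces can be disconnected even when $G$ is connected,
because commuting elements need not lie in a common torus.

\medskip

In \cite{BFM}, Borel, Friedman and Morgan described the moduli spaces of
commuting pairs and triples by lifting them to the universal cover of $G$.
The homotopy theory of $\Hom(\Z^{n},G)$ was taken up in \cite{AC}, and the
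rational cohomology of the component of $(1,\dots,1)$ was found by Baird
\cite{Baird}. In \cite{ACG}, Adem, Cohen and G\'omez determined all the
components, for every $n$, for the groups
\[
G_{m,p}=SU(p)^{m}/\Delta(\Z/p),
\]
where $p$ is prime and $\Delta(\Z/p)$ is the diagonal copy of the center of
$SU(p)$. The purpose of this paper is to give a simpler proof of their
theorem, which reads as follows.

\begin{theorem}\label{main}
Let $p$ be a prime and let $m,n\ge 1$. The number of path-connected
components of $\Hom(\Z^{n},G_{m,p})$ is
\[
N(n,m,p)=1+\frac{p^{(m-1)(n-2)}(p^{n}-1)(p^{n-1}-1)}{p^{2}-1}.
\]
There is a quotient map from
\[
\bigl(G_{m,p}/(\Sone)^{m(p-1)}\bigr)\times_{(\Sigma_{p})^{m}}
(\Sone)^{m(p-1)n}
\]
onto the component of $(1,\dots,1)$ which induces an isomorphism in rational
cohomology. Each remaining component is homeomorphic to
$SU(p)^{m}/((\Z/p)^{m-1}\times E_{p})$. Here $E_{2}\subset SU(2)$ is the
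quaternion group $Q_{8}$, and for odd $p$ the group $E_{p}\subset SU(p)$ is
extraspecial of order $p^{3}$ and exponent $p$.
\end{theorem}

The proof in \cite{ACG} sorts the tuples by the matrix of commutators of
their lifts. It proceeds by induction on $n$, treats three types of matrices
separately, and arrives at a recurrence for $N(n,m,p)$. For $m=1$ the number
of components also follows from work of Adem and Cheng \cite{ACh1,ACh2},
which covers every projective unitary group. Their method uses a normal form
for skew-symmetric matrices, a structure theorem for almost commuting unitary
tuples, and a count of the matrices in each congruence class.

\medskip

In the proof given here the commutator matrices are never classified or
counted, and there is no induction. The group $G_{m,p}$ has a subgroup
$A\cong\F_{p}^{2}\times Z$, with $Z$ central of order $p^{m-1}$, such that
every commuting tuple not contained in a torus lies in exactly one conjugate
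of $A$. It follows that all conjugacy classes of such tuples meet $A^{n}$ in
the same number of points, and that this number does not depend on $n$. It can
therefore be read off from one class of pairs, which gives
\begin{equation}\label{formula}
N(n,m,p)-1=\frac{|Z|^{n}\,(p^{n}-1)(p^{n}-p)}{|Z|^{2}\,|SL_{2}(\F_{p})|}.
\end{equation}

\medskip

The case $m=1$, $p=2$ is that of $SO(3)$, where the components were counted
by Torres-Giese and Sjerve \cite{TS}. There $A$ is the Klein four-group and
(\ref{formula}) becomes their expression $(4^{n}-3\cdot 2^{n}+2)/6$. This case
is the model for the general count.

\medskip

The same argument recovers the description of the moduli space in \cite{ACG}.

\begin{theorem}\label{moduli}
The space $\Rep(\Z^{n},G_{m,p})$ is homeomorphic to the disjoint union of
$(\Sone)^{m(p-1)n}/(\Sigma_{p})^{m}$ and $N(n,m,p)-1$ isolated points.
\end{theorem}

The ingredients of the proof are known, and the contribution of this paper is
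the shorter route from them to Theorem \ref{main}. Lemma \ref{clock} is the
classical uniqueness of the clock and shift matrices; it and Proposition
\ref{pairs} have counterparts in \cite[Section 4.1]{BFM} and
\cite[Section 3]{ACG}. For $m=1$, the subgroup $A$ and its Weyl group
$SL_{2}(\F_{p})$ are familiar from \cite{Griess,AGMV}. Counting tuples in a
finite subgroup modulo its normalizer is a standard device, used for instance
in \cite{AV} and \cite[Section 4]{Pat}. The argument for the component of
$(1,\dots,1)$, in Proposition \ref{identity}, is Baird's \cite{Baird}. All the
lemmas and propositions below are proved in full, and no result on spaces of
commuting elements is assumed.

\begin{notation*}
From here on $G=G_{m,p}$ and $\zeta=e^{2\pi\sqrt{-1}/p}$. The group
$\mu=\langle\zeta\rangle$ is identified with the center of $SU(p)$, and
$\Delta\colon SU(p)\to SU(p)^{m}$ is the diagonal map. Thus
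$Z=\mu^{m}/\Delta(\mu)$ is a central subgroup of $G$ of order $p^{m-1}$. The
$m$-tuples of diagonal matrices map onto a maximal torus
$T\cong(\Sone)^{m(p-1)}$ of $G$, with Weyl group $W=(\Sigma_{p})^{m}$.
Centralizers and normalizers are written $C_{G}$ and $N_{G}$, and
$[g,h]=ghg^{-1}h^{-1}$.
\end{notation*}

\section{Almost commuting lifts}

This section introduces the invariant that detects whether a commuting tuple
lies in a torus. Lifts to $SU(p)^{m}$ of commuting elements of $G$ are almost
commuting in the sense of \cite{BFM}: their commutator lies in the central
subgroup $\Delta(\mu)$.

\begin{definition}
For commuting elements $g,h\in G$ with lifts
$\tilde g,\tilde h\in SU(p)^{m}$, define $\omega(g,h)\in\F_{p}$ by
\[
[\tilde g,\tilde h]=\Delta(\zeta)^{\omega(g,h)}.
\]
A tuple $x=(x_{1},\dots,x_{n})\in\Hom(\Z^{n},G)$ is \emph{toral} if
$\omega(x_{i},x_{j})=0$ for all $i,j$, and \emph{nontoral} otherwise.
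\end{definition}

Since $\Delta(\mu)$ is central, $\omega(g,h)$ is independent of the lifts and
invariant under simultaneous conjugation. For the same reason
$\omega(h,g)=-\omega(g,h)$, and $\omega(g,-)\colon C_{G}(g)\to\F_{p}$ is a
homomorphism.

\begin{lemma}\label{toral}
A commuting $n$-tuple in $G$ is toral if and only if it is conjugate to an
element of $T^{n}$.
\end{lemma}

\begin{proof}
The lifts of a toral tuple commute, so in each factor $SU(p)$ they can be
diagonalized simultaneously. Conversely, lifts of elements of $T$ are diagonal
in each factor and hence commute.
\end{proof}

\section{Commuting tuples in $G_{m,p}$}

Theorems \ref{main} and \ref{moduli} are proved in this section, beginning
with the subspace $R\subset\Hom(\Z^{n},G)$ of toral tuples. Three standard
topological facts are needed for this step.

\begin{itemize}
\item[(a)] If $H$ is a compact connected Lie group with maximal torus $T$ and
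Weyl group $W_{H}$, then the rational cohomology of $H/T$ lies in even
degrees and has total dimension $|W_{H}|$ \cite{Bott}.
\item[(b)] A continuous surjection of compact Hausdorff spaces induces an
isomorphism in rational \v{C}ech cohomology if every fiber has the rational
\v{C}ech cohomology of a point. This is the Vietoris--Begle theorem
\cite[Theorem 6.9.15]{Spanier}.
\item[(c)] A compact real algebraic set can be triangulated
\cite[Theorem 9.2.1]{BCR}. Hence \v{C}ech and singular cohomology agree on
each of its components, as they do on compact manifolds.
\end{itemize}

\begin{proposition}\label{identity}
The space $R$ is compact and path-connected, and
\[
\varphi\colon G/T\times_{W}T^{n}=G\times_{N_{G}(T)}T^{n}\to R,
\qquad [g,t]\mapsto gtg^{-1},
\]
is a quotient map. Each fiber of $\varphi$ lies in one $G$-orbit, and
$\varphi$ induces an isomorphism in rational \v{C}ech cohomology.
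\end{proposition}

\begin{proof}
The source of $\varphi$ is a compact connected manifold, and $\varphi$ is onto
by Lemma \ref{toral}. This gives the first sentence.

As $\varphi$ is $G$-equivariant, it suffices to examine the fiber over a point
$x\in T^{n}$. Let $H\supset T$ be the identity component of $C_{G}(x)$. If
$gtg^{-1}=x$ with $t\in T^{n}$, then $gTg^{-1}$ centralizes $x$ and so is a
maximal torus of $H$. Thus $gTg^{-1}=hTh^{-1}$ for some $h\in H$, and
$h^{-1}g\in N_{G}(T)$ gives $[g,t]=[h,h^{-1}xh]=[h,x]$. The fiber is therefore
the $H$-orbit of $[1,x]$, which is $H/N_{H}(T)$.

The manifold $H/N_{H}(T)$ has $H/T$ as a covering space with $|W_{H}|$ sheets.
By (a) and the transfer, it has no rational cohomology in odd degrees, and its
Euler characteristic is $|W_{H}|/|W_{H}|=1$. So it is rationally acyclic, and
(b) applies.
\end{proof}

The nontoral tuples are studied next. They are controlled by one pair of
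matrices. Put $\epsilon=(-1)^{p-1}\in\mu$, fix $\lambda\in\C$ with
$\lambda^{p}=\epsilon$, and define $X$ and $Y$ on the standard basis
$e_{0},\dots,e_{p-1}$ of $\C^{p}$ by
\begin{equation}\label{XY}
Xe_{k}=\lambda\zeta^{k}e_{k},\qquad Ye_{k}=e_{k+1},
\qquad\text{where } e_{p}:=\epsilon e_{0}.
\end{equation}
Then $X,Y\in SU(p)$, $X^{p}=Y^{p}=\epsilon$ and $[X,Y]=\zeta$. Hence
$E_{p}=\langle X,Y\rangle$ is nonabelian of order $p^{3}$. For $p=2$ it is
$Q_{8}$, since $X^{2}=Y^{2}=-1$. For odd $p$ it has exponent $p$, since
$(X^{i}Y^{j})^{p}=\zeta^{-ijp(p-1)/2}=1$.

\begin{lemma}\label{clock}
Every pair $(u,v)$ in $SU(p)$ with $[u,v]=\zeta$ is conjugate in $SU(p)$ to
$(X,Y)$. Only scalar matrices commute with both $X$ and $Y$.
\end{lemma}

\begin{proof}
Since $uv=\zeta vu$, the matrix $v$ carries the $\alpha$-eigenspace of $u$ to
the $\zeta\alpha$-eigenspace. So the eigenvalues of $u$ are the $p$ roots of a
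polynomial $t^{p}-\alpha^{p}$, and $\det u=1$ forces $\alpha^{p}=\epsilon$.
Thus $u^{p}=\epsilon$, and by symmetry $v^{p}=\epsilon$. Let $f$ be a unit
$\lambda$-eigenvector of $u$. The vectors $f,vf,\dots,v^{p-1}f$ are
eigenvectors of $u$ with distinct eigenvalues, so they form an orthonormal
basis, and in this basis $u$ and $v$ are given by (\ref{XY}). The change of
basis can be multiplied by a scalar so as to have determinant $1$.

Finally, a matrix commuting with $X$ is diagonal, and a diagonal matrix
commuting with $Y$ is scalar.
\end{proof}

Let $a,b\in G$ be the images of $\Delta(X)$ and $\Delta(Y)$. They commute and
satisfy $a^{p}=b^{p}=1$, so $A=\langle a,b\rangle Z$ is a finite abelian
group. For $z,z'\in Z$,
\begin{equation}\label{det}
\omega(a^{i}b^{j}z,\,a^{k}b^{l}z')=il-jk.
\end{equation}
In particular $g=a^{i}b^{j}z$ determines $i=\omega(g,b)$ and $j=\omega(a,g)$.
Thus $A\cong\F_{p}^{2}\times Z$, and $\omega$ is the determinant on the first
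factor. The preimage of $A$ in $SU(p)^{m}$ is $\mu^{m}\cdot\Delta(E_{p})$,
which is the direct product of $\mu^{m-1}\times\{1\}$ and $\Delta(E_{p})$.
Consequently
\begin{equation}\label{orbit}
G/A\cong SU(p)^{m}/((\Z/p)^{m-1}\times E_{p}).
\end{equation}

\begin{proposition}\label{pairs}
The commuting pairs $(g,h)$ in $G$ with $\omega(g,h)=1$ form a single
conjugacy class, that of $(a,b)$. Moreover $C_{G}(a,b)=A$.
\end{proposition}

\begin{proof}
The first statement is Lemma \ref{clock}, applied in each of the $m$
coordinates of $(\tilde g,\tilde h)$. For the second, $A\subset C_{G}(a,b)$
because $A$ is abelian. Given $g\in C_{G}(a,b)$, put $i=\omega(g,b)$,
$j=\omega(a,g)$ and $z=g(a^{i}b^{j})^{-1}$. Then $\omega(z,b)=\omega(a,z)=0$,
so each coordinate of a lift of $z$ commutes with $X$ and $Y$. By Lemma
\ref{clock}, $z\in Z$, and hence $g\in A$.
\end{proof}

\begin{lemma}\label{unique}
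The entries of a nontoral tuple $x$ lie in exactly one conjugate of $A$, and
this conjugate is $C_{G}(x)$.
\end{lemma}

\begin{proof}
Some $\omega(x_{i},x_{j})$ is nonzero, so $\omega(x_{i},x_{j}^{k})=1$ for a
suitable integer $k$. By Proposition \ref{pairs}, $B=C_{G}(x_{i},x_{j}^{k})$
is a conjugate of $A$, and it contains every entry of $x$. Any conjugate $A'$
of $A$ containing these entries is abelian, so $A'\subset C_{G}(x)\subset B$.
Since $|A'|=|B|$, the three groups coincide.
\end{proof}

The main theorem can now be proved. It is restated in the notation introduced
above.

\begin{theorem1*}
The space $\Hom(\Z^{n},G)$ has $N(n,m,p)$ path-connected components. The one
containing $(1,\dots,1)$ is $R$, and $\varphi\colon G/T\times_{W}T^{n}\to R$ is
a quotient map inducing an isomorphism in rational cohomology. Each of the
others is a conjugacy class homeomorphic to
$SU(p)^{m}/((\Z/p)^{m-1}\times E_{p})$.
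\end{theorem1*}

\begin{proof}
Let $\cO$ be a conjugacy class of nontoral $n$-tuples. By Lemma \ref{unique}
it contains a tuple $x\in A^{n}$, and $C_{G}(x)=A$. Thus $\cO\cong G/A$, which
is the space in (\ref{orbit}). By the same lemma, $gxg^{-1}$ lies in $A^{n}$ if
and only if its centralizer $gAg^{-1}$ equals $A$. Therefore
\[
|\cO\cap A^{n}|=[N_{G}(A):A].
\]
The right side depends on neither $\cO$ nor $n$, so it can be computed from the
class of the pair $(a,b)$. By Proposition \ref{pairs} and (\ref{det}),
\[
[N_{G}(A):A]=\#\{(g,h)\in A^{2}\mid\omega(g,h)=1\}
=|Z|^{2}\,|SL_{2}(\F_{p})|.
\]
Again by (\ref{det}), a tuple in $A^{n}$ is nontoral exactly when its
$\F_{p}^{2}$-coordinates form a $2\times n$ matrix of rank $2$. There are
$|Z|^{n}(p^{n}-1)(p^{n}-p)$ such tuples. Hence the number of nontoral
conjugacy classes is
\[
\frac{|Z|^{n}(p^{n}-1)(p^{n}-p)}{|Z|^{2}\,p(p^{2}-1)}
=\frac{p^{(m-1)(n-2)}(p^{n}-1)(p^{n-1}-1)}{p^{2}-1}.
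\]

These classes, together with $R$, partition $\Hom(\Z^{n},G)$ into finitely
many compact path-connected sets, which are therefore its path-connected
components. In particular $R$ is a component of a compact real algebraic set,
so Proposition \ref{identity} and (c) give the statement about $\varphi$.
\end{proof}

Passing to orbit spaces gives the second theorem.

\begin{theorem2*}
The space $\Rep(\Z^{n},G)$ is homeomorphic to the disjoint union of $T^{n}/W$
and $N(n,m,p)-1$ isolated points.
\end{theorem2*}

\begin{proof}
Each component other than $R$ is a single orbit and contributes an isolated
point. Since each fiber of $\varphi$ lies in one orbit, $\varphi$ induces a
continuous bijection $T^{n}/W\to R/G$. Both spaces are compact Hausdorff, so
this is a homeomorphism.
\end{proof}

If $p$ is replaced by a composite number $r$, the proof of Lemma \ref{clock}
still works. The proof of Lemma \ref{unique} does not, because a nonzero
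element of $\Z/r$ need not be a unit. For the resulting moduli spaces in the
case $m=1$, see \cite{ACh2}.

\end{document}
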